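\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Single Recursion for Domination on Tolerance Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a tolerance graph every vertex has an interval and a tolerance, and two
vertices are adjacent when their intervals overlap by at least one of the two
tolerances. Giannopoulou and Mertzios proved that, given a representation, a
minimum dominating set of such a graph can be found in $O(n^{15})$ time, whereas
the problem is \textsf{APX}-hard on the larger class of multitolerance graphs.
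In this article we give short, self-contained proofs of both results. Our
algorithm sorts the vertices by their left endpoints and evaluates one
recursion, whose subproblems consist of a range of this order and at most three
vertices that have already been paid for. It runs in $O(n^{6})$ time and allows
arbitrary non-negative vertex weights.

\medskip
\noindent\textbf{Keywords:} Tolerance graph, multitolerance graph, weighted
domination, dynamic programming, lower envelope, \textsf{APX}-hardness.
\end{abstract}

\section{Introduction}

Assign to every element $v$ of a finite set $V$ a real interval
$I_v=[l_v,r_v]$ and a number $t_v>0$, and join two distinct elements $u,v$
whenever $|I_u\cap I_v|\geq\min\{t_u,t_v\}$, where $|I|$ is the length of $I$.
The result is a \emph{tolerance graph}, and the assignment is a \emph{tolerance
representation} of it. A vertex $v$ is \emph{bounded} if $t_v\leq|I_v|$, and
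\emph{unbounded} otherwise. These graphs go back to Golumbic and Monma and are
the subject of the book~\cite{GT04}. In the more general \emph{multitolerance
graphs}~\cite{Parra98,Mertzios14}, the tolerance may change linearly from one end
of an interval to the other. Since recognizing tolerance graphs is
\textsf{NP}-complete~\cite{MSZ11}, algorithms for them usually receive a
representation with the input, and so does ours.

If all vertices are bounded, then the graph is a cocomparability graph, and a
minimum dominating set can be found in polynomial time~\cite{KS93}. The general
case was open for a long time; see~\cite{Spinrad03,BV10}. Giannopoulou and
Mertzios~\cite{GM16} settled it with an $O(n^{15})$ algorithm for tolerance
graphs and an \textsf{APX}-hardness proof for multitolerance graphs. Their
algorithm works on a planar \emph{shadow representation}, which they derive from
a three-dimensional intersection model. It has three layers: a dynamic program
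for dominating sets of bounded vertices, a variant with prescribed extreme
vertices, and a second dynamic program that adds the unbounded vertices of a
normalized solution. We know of no later simplification.

\paragraph{Our contribution.}
We replace the three layers by one recursion, Eq.~\eqref{eq:d}--\eqref{eq:c},
which works on the intervals themselves. To dominate a range of vertices with the
help of at most three given vertices, we may exchange these helpers, split the
range in two, or take all unbounded vertices of the range that the helpers miss.
Any sequence of such steps plainly produces a dominating set. For the converse,
we take an arbitrary dominating set and read off a sequence of steps from a lower
envelope associated with it. No auxiliary problem, canonical representation, or
modification of the solution is needed. The running time drops to $O(n^6)$, and
vertex weights cause no extra work (Theorem~\ref{thm:main}). We also give a short
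reduction with explicit coordinates for the hardness result
(Theorem~\ref{thm:hard}), so that the whole dichotomy of~\cite{GM16} is proved
here.

Several ingredients come from earlier work. Chan and Grant~\cite{CG14} solve set
cover for downward shadows of pairwise $2$-intersecting curves by dynamic
programming, using that no two curves alternate on the envelope.
Lemmas~\ref{lem:labels}(b) and~\ref{lem:block} adapt this idea, and our functions
$e_v$ describe the shadows of~\cite{GM16} in other coordinates. Cutting a solution
into consecutive pieces that interact through a few extreme vertices is also done
in~\cite{GM16}, as is using the fact that some unbounded vertices are forced. The
new step is Lemma~\ref{lem:run}. It shows that the envelope itself supplies the
cuts, and that three vertices and the forced ones then account for every kind of
adjacency. The hardness proof places edges on a convex curve as
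in~\cite{HarPeled09}, subdivides a cubic graph in the spirit
of~\cite{Poljak74,CG14}, and borrows two auxiliary vertices from~\cite{GM16}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects the basic facts about the two graph classes.
Section~\ref{sec:hard} contains the hardness proof. Section~\ref{sec:main}, which
does not depend on it, contains the algorithm and its analysis. We close with
some remarks in Section~\ref{sec:end}.

\paragraph{Notation.}
Graphs are finite and simple. For $Z\subseteq V$, the set $N[Z]$ consists of the
vertices of $Z$ and their neighbors. We say that $Z$ \emph{dominates} a set $R$
if $R\subseteq N[Z]$; here $Z$ need not be a subset of $R$. For a weight function
$w$ we write $w(Z)=\sum_{v\in Z}w(v)$. Additions and comparisons of input numbers
take unit time.

\section{Tolerance and multitolerance graphs}\label{sec:prelim}

Fix a tolerance representation. We say that $v$ \emph{covers} $x$ if
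$|I_v\cap I_x|\geq t_v$, and that $v$ \emph{hits} $x$ if
$|I_v\cap I_x|\geq t_x$. The following is immediate.

\begin{observation}\label{obs:basic}
Two distinct vertices $v,x$ are adjacent if and only if $v$ covers or hits $x$.
A bounded vertex covers and hits itself. An unbounded vertex covers no vertex and
is hit by no vertex. If $h$ hits $x$ and $I_h\cap I_x\subseteq I_{h'}$, then $h'$
hits $x$.
\end{observation}

In a \emph{multitolerance representation}, every vertex $v$ again has an interval
$I_v=[l_v,r_v]$ and is declared bounded or unbounded. A bounded vertex comes with
two points $l',r'\in I_v$, and its \emph{tolerance-intervals} are the convex
combinations, taken endpoint by endpoint, of $[l_v,l']$ and $[r',r_v]$. The only
tolerance-interval of an unbounded vertex is $\mathbb R$. Two vertices are
adjacent when the interval of one contains a tolerance-interval of the other.

\section{Domination is \textsf{APX}-hard on multitolerance graphs}\label{sec:hard}

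We use the theorem of Alimonti and Kann~\cite{AK00} that minimum vertex cover is
\textsf{APX}-hard on cubic graphs. Write $\tau$ for the vertex cover number and
$\gamma$ for the domination number.

\begin{theorem}\label{thm:hard}
\textsc{Dominating Set} is \textsf{APX}-hard on multitolerance graphs, even if a
representation is given.
\end{theorem}

\begin{proof}
Let $H$ be a cubic graph with $m$ edges, and obtain $H'$ by subdividing every
edge twice. A vertex cover of $H$ extends to one of $H'$ by adding $m$
subdivision vertices. Conversely, a vertex cover $C'$ of $H'$ contains a
subdivision vertex of every edge of $H$, and it contains both if it contains
neither end of that edge. Keeping the original vertices of $C'$ and adding one
end of each edge of the latter kind gives a vertex cover of $H$ of size at most
$|C'|-m$. Hence $\tau(H')=\tau(H)+m$.

Number the edges of $H'$ by $1,\dots,M$ so that the three edges at each original
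vertex are consecutive; these triples are disjoint. Define a multitolerance graph
$G$ with the following vertices.
\begin{itemize}
\item Edge $k$ becomes an unbounded vertex $p_k$ with interval $J_k=[k,M+k^2]$.
\item An original vertex with edges $j,j+1,j+2$ becomes a bounded vertex whose
interval and only tolerance-interval is $[j+2,M+j^2]$.
\item A subdivision vertex with edges $i<j$ becomes a bounded vertex with
interval $[i,M+j^2]$, whose tolerance-intervals are the convex combinations of
$J_i$ and $J_j$.
\item Two further bounded vertices $z$ and $z'$ have the intervals $[0,M+M^2]$
and $[0,\frac12]$, each being its own only tolerance-interval.
\end{itemize}
Clearly $[j+2,M+j^2]\subseteq J_k$ if and only if $j\leq k\leq j+2$. A convex
combination of $J_i$ and $J_j$ has the form $[s,M+q]$, where $q\geq s^2$, with
equality only for $s\in\{i,j\}$. If it lies in $J_k$, then
$k^2\leq s^2\leq q\leq k^2$, and so $k\in\{i,j\}$. Thus the neighbors of $p_k$
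are exactly the two ends of edge $k$. Moreover, $z$ is adjacent to all other
bounded vertices and is the only neighbor of $z'$.

Therefore a vertex cover of $H'$ together with $z$ dominates $G$. Conversely, a
dominating set $D$ of $G$ contains $z$ or $z'$. Deleting these two vertices and
replacing each $p_k\in D$ by an end of edge $k$ gives a vertex cover of $H'$ of
size at most $|D|-1$, and thus a vertex cover $C$ of $H$ with $|C|\leq|D|-m-1$.
Since $m\leq3\tau(H)$, we obtain
\[
\gamma(G)=\tau(H)+m+1\leq5\tau(H)
\qquad\text{and}\qquad
|C|-\tau(H)\leq|D|-\gamma(G).
\]
Both constructions take polynomial time, so they form an $L$-reduction.
\end{proof}

\section{Weighted domination on tolerance graphs}\label{sec:main}

In this section we solve the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Weighted Dominating Set} on Tolerance Graphs

\smallskip
\textbf{Input:} A tolerance representation of a graph $G=(V,E)$, and a weight
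$w(v)\geq0$ for each $v\in V$.

\textbf{Output:} A dominating set of $G$ of minimum weight.
\end{minipage}}
\medskip

We first add a bounded \emph{dummy} vertex of weight $0$, whose interval lies
strictly to the right of all others. It is isolated, so it belongs to every
dominating set and can be removed at the end. We then name the vertices
$1,\dots,n$ so that $l_1\leq\dots\leq l_n$. A \emph{range} is a non-empty set of
consecutive vertices, and a \emph{bag} is a set of at most three vertices.

\subsection{The recursion}

\begin{definition}\label{def:rec}
Let $R$ be a range and $K$ a bag. Let $U(R,K)$ be the set of unbounded vertices
in $R\setminus N[K]$. Put $f(R,K)=w(U(R,K))$ if $K\cup U(R,K)$ dominates $R$, and
$f(R,K)=\infty$ otherwise. By induction on $|R|$, define
\begin{align}
d(R,K)&=\min\Bigl\{f(R,K),\ \min_{R_1,R_2}\bigl(c(R_1,K)+c(R_2,K)\bigr)\Bigr\},
\label{eq:d}\\
c(R,K)&=\min_{K'}\bigl(w(K'\setminus K)+d(R,K')\bigr),\label{eq:c}
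\end{align}
where $R_1,R_2$ runs over the partitions of $R$ into two ranges (there are none
if $|R|=1$), and $K'$ runs over all bags.
\end{definition}

We will prove that $c(V,\emptyset)$ is the minimum weight of a dominating set.
One direction is easy.

\begin{lemma}\label{lem:sound}
If $c(R,K)<\infty$, then there is a set $Z$ with $w(Z)\leq c(R,K)$ such that
$K\cup Z$ dominates $R$.
\end{lemma}

\begin{proof}
We use induction on $|R|$. Let $K'$ attain the minimum in~\eqref{eq:c}. If
$d(R,K')=f(R,K')$, take $Z=(K'\setminus K)\cup U(R,K')$. Otherwise let $R_1,R_2$
attain $d(R,K')$, and take $Z=(K'\setminus K)\cup Z_1\cup Z_2$, where $Z_j$ is the
set obtained for $(R_j,K')$.
\end{proof}

For the other direction we use the recursion only through three inequalities.

\begin{observation}\label{obs:rules}
For all bags $K,K'$ and every partition of a range $R$ into ranges
$R_1,\dots,R_p$,
\[
c(R,K)\leq f(R,K),\qquad
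c(R,K)\leq\sum_{j=1}^{p}c(R_j,K),\qquad
c(R,K)\leq w(K'\setminus K)+c(R,K').
\]
In particular, $c(R,K)\leq c(R,K')$ whenever $K'\subseteq K$.
\end{observation}

The first two follow from $c(R,K)\leq d(R,K)$. The third holds because
$w(K''\setminus K)\leq w(K'\setminus K)+w(K''\setminus K')$ for every bag $K''$.

\subsection{The envelope of a dominating set}

Fix an arbitrary dominating set $D$. The notions below depend on $D$ and are used
only in the analysis. For $v\in D$ and $x\in V$ let
\[
e_v(x)=\max\{l_v,l_x\}+t_v .
\]
Then $v$ covers $x$ if and only if $e_v(x)\leq r_v$ and $e_v(x)\leq r_x$. Call $v$
\emph{available} at $x$ if $e_v(x)\leq r_v$. Since $e_v$ is non-decreasing, a
vertex that is available at $x$ is also available at every earlier vertex. The
dummy vertex is available everywhere. We say that $u$ \emph{beats} $v$ at $x$ if
$e_u(x)<e_v(x)$, or if $e_u(x)=e_v(x)$ and $u<v$.

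\begin{definition}
The \emph{label} $\lambda(x)$ of $x$ is the vertex of $D$ that is available at $x$
and beats all other available vertices there. We put $e(x)=e_{\lambda(x)}(x)$. A
\emph{run} is a maximal range on which $\lambda$ is constant. A vertex is
\emph{exposed} if no vertex of $D$ covers it, and $F$ is the set of exposed
unbounded vertices.
\end{definition}

\begin{observation}\label{obs:env}
\begin{enumerate}
\item[(a)] The function $e$ is non-decreasing, and $e(x)\leq r_{\lambda(x)}$ for
every $x$.
\item[(b)] If $x$ is exposed, then $r_x<e(x)$. Otherwise $e(x)\leq r_x$ and
$\lambda(x)$ covers $x$.
\item[(c)] The set $F$ consists of the exposed vertices of $D$. No vertex of $F$
is a label or has a neighbor in $D$.
\end{enumerate}
\end{observation}

Parts (a) and (b) follow from the definitions. For (c), an exposed unbounded
vertex is neither covered nor hit by $D$, so it has no neighbor in $D$ and must
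belong to $D$. On the other hand, a bounded vertex of $D$ covers itself, and all
labels are bounded because they are available somewhere.

\begin{lemma}\label{lem:labels}
\begin{enumerate}
\item[(a)] If $x<y$ lie in different runs, then $l_{\lambda(x)}<l_y$.
\item[(b)] If $x<y<z$ and $\lambda(x)=\lambda(z)=u\neq v=\lambda(y)$, then
$l_u<l_v$ and $r_v<r_u$. In particular, no two distinct labels alternate as
$u,v,u,v$ along $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u=\lambda(x)$ and suppose that $l_y\leq l_u$. Then $e_u$ is constant from
$x$ to $y$, whereas every other $e_v$ is non-decreasing and no vertex becomes
newly available. So $u$ remains the label from $x$ to $y$, a contradiction.

(b) Both $u$ and $v$ are available at $x$ and at $y$. Hence $u$ beats $v$ at $x$,
and $v$ beats $u$ at $y$. The function $e_u-e_v$ is non-increasing if
$l_u\geq l_v$, and non-decreasing if $l_u<l_v$. In the first case $u$ would still
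beat $v$ at $y$. Therefore $l_u<l_v$, and $v$ also beats $u$ at $z$. As
$\lambda(z)=u$, the vertex $v$ is not available at $z$, and so
$r_v<e_v(z)\leq e_u(z)\leq r_u$. Finally, an alternation would give both
$l_u<l_v$ and $l_v<l_u$.
\end{proof}

We now cut $V$ into ranges $B_1,\dots,B_k$, called \emph{blocks}. The block $B_i$
starts at the first vertex $y_i$ that is not in an earlier block, and it ends at
the last vertex of $V$ with label $v_i=\lambda(y_i)$. Each block is a union of
runs. The labels other than $v_i$ that occur in $B_i$ are its \emph{inner
labels}. By Lemma~\ref{lem:labels}(b), their intervals lie in the interior of
$I_{v_i}$, and they do not occur after $B_i$. Thus every label occurs in exactly
one block.

\begin{definition}\label{def:bags}
The \emph{home} of $h\in D$ is the index of the block in which $h$ occurs as a
label; if $h$ is not a label, it is the index of the block that contains $h$. For
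$1\leq i\leq k$ let $K_i=\{a_i,b_i,v_i\}$, where
\begin{itemize}
\item $a_i$ has the largest right endpoint among the vertices of $D$ with home
less than $i$, and
\item $b_i$ has the smallest left endpoint among the vertices of $D\setminus F$
with home at least $i$.
\end{itemize}
Ties are resolved in favor of the smaller vertex, and $a_1$ is omitted.
\end{definition}

\begin{lemma}\label{lem:bags}
No bag $K_i$ contains an inner label or a vertex of $F$. For every vertex $h$,
the indices $i$ with $h\in K_i$ are consecutive.
\end{lemma}

\begin{proof}
An inner label of $B_j$ has the same home as $v_j$, starts later, and ends
earlier, so it is never chosen as $a_i$ or $b_i$. A vertex $h\in F$ has the same
home as $\lambda(h)$ and satisfies $r_h<e(h)\leq r_{\lambda(h)}$, so it is never
chosen as $a_i$. This proves the first statement.

Let $h\in D$ have home $j$. As $i$ grows, the set of candidates for $b_i$ shrinks
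and the set of candidates for $a_i$ grows. So if $h=b_i$, then
$h=b_i=\dots=b_j$; if $h=a_i$, then $h=a_{j+1}=\dots=a_i$; and if $h=v_i$, then
$i=j$. The second statement follows.
\end{proof}

The next lemma is the key step: every run can be handled by the term $f$ of the
recursion, and only vertices of $F$ are paid for.

\begin{lemma}\label{lem:run}
Let $R\subseteq B_i$ be a run with label $u$. Let $K=K_i$ if $R$ is the first run
of $B_i$, and $K=\{v_i,u\}$ otherwise. Then $f(R,K)=w(F\cap R)$.
\end{lemma}

\begin{proof}
In both cases $u,v_i\in K\subseteq D\setminus F$. By Observation~\ref{obs:env},
$u$ covers every vertex of $R$ that is not exposed, and $N[K]\cap F=\emptyset$.
Hence $U(R,K)=F\cap R$. It remains to show that every exposed bounded vertex
$x\in R$ is hit by a vertex of $K\cup(F\cap R)$.

We have $r_x<e(x)\leq r_u\leq r_{v_i}$. If $l_{v_i}\leq l_x$, then
$I_x\subseteq I_{v_i}$, and $v_i$ hits $x$. So assume that $l_x<l_{v_i}$. By
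Lemma~\ref{lem:labels}(a), $y_i$ and $x$ lie in the same run. Thus $R$ is the
first run of $B_i$, $K=K_i$, and
\[
r_x<e(x)=l_{v_i}+t_{v_i}=e(y_i).
\]
Since $x$ is bounded and exposed, it is not in $D$, and so some $h\in D$ hits
$x$. If $h\in F\cap R$, we are done. Otherwise, by Observation~\ref{obs:basic}, it
suffices to find a vertex of $K_i$ whose interval contains $I_h\cap I_x$. There
are three cases.

\smallskip
\noindent\textbf{Case 1.} \emph{The home of $h$ is less than $i$.} Then
$r_h\leq r_{a_i}$. The vertex $a_i$ lies in an earlier block or is a label there.
Hence $l_{a_i}\leq l_x$, by the vertex order or by Lemma~\ref{lem:labels}(a),
respectively. So $I_h\cap I_x\subseteq I_{a_i}$.

\smallskip
\noindent\textbf{Case 2.} \emph{The home of $h$ is at least $i$, and $h\notin F$.}
Then $l_{b_i}\leq l_h$. If $b_i$ is a label, let $y$ be a vertex with this label.
Otherwise let $y=b_i$, which is not exposed. Either way $y\geq y_i$ and
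$e(y)\leq r_{b_i}$. Hence $r_x<e(y_i)\leq e(y)\leq r_{b_i}$, and so
$I_h\cap I_x\subseteq I_{b_i}$.

\smallskip
\noindent\textbf{Case 3.} \emph{The home of $h$ is at least $i$, and
$h\in F\setminus R$.} Then $h$ is not a label, so it lies in a run after $R$, and
Lemma~\ref{lem:labels}(a) gives $l_{v_i}<l_h$. As $r_x<r_{v_i}$, we get
$I_h\cap I_x\subseteq I_{v_i}$.
\end{proof}

We now assemble runs into blocks, and blocks into $V$. Write $\lambda(Q)$ for the
set of labels of the vertices of $Q$.

\begin{lemma}\label{lem:block}
For every block $B_i$ we have
$c(B_i,K_i)\leq w(\lambda(B_i)\setminus\{v_i\})+w(F\cap B_i)$.
\end{lemma}

\begin{proof}
Let $Q\subseteq B_i$ be a range that is a union of runs and avoids the first run
of $B_i$. We show by induction on $|Q|$ that
\begin{equation}\label{eq:inner}
c(Q,\{v_i\})\leq w(\lambda(Q)\setminus\{v_i\})+w(F\cap Q).
\end{equation}
Let $u$ be the label of the first vertex of $Q$. Let $R_1,\dots,R_p$ be the runs
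of $Q$ with label $u$, and let $Q_1,\dots,Q_q$, where $q\geq0$, be the maximal
ranges in the rest of $Q$. A label $u'$ that occurs in two of the $Q_j$ would give
an alternation $u,u',u,u'$. Hence $\{u\},\lambda(Q_1),\dots,\lambda(Q_q)$
partition $\lambda(Q)$. By Observation~\ref{obs:rules}, we may pass to the bag
$\{v_i,u\}$, split $Q$, and return to the bag $\{v_i\}$ on each $Q_j$:
\[
c(Q,\{v_i\})\leq w(\{u\}\setminus\{v_i\})+\sum_{j=1}^{p}f(R_j,\{v_i,u\})
+\sum_{j=1}^{q}c(Q_j,\{v_i\}).
\]
Now Lemma~\ref{lem:run} and the induction hypothesis give~\eqref{eq:inner}.

Finally, let $R$ be the first run of $B_i$. Then
$c(B_i,K_i)\leq f(R,K_i)+c(B_i\setminus R,\{v_i\})$, where the last term is absent
if $R=B_i$. The lemma follows from Lemma~\ref{lem:run} and~\eqref{eq:inner}.
\end{proof}

\begin{lemma}\label{lem:complete}
For every dominating set $D$ we have $c(V,\emptyset)\leq w(D)$.
\end{lemma}

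\begin{proof}
Let $K_0=\emptyset$ and $V_i=B_i\cup\dots\cup B_k$. Observation~\ref{obs:rules}
gives
\[
c(V_i,K_{i-1})\leq w(K_i\setminus K_{i-1})+c(B_i,K_i)+c(V_{i+1},K_i),
\]
where the last term is absent for $i=k$. Chaining these inequalities and applying
Lemma~\ref{lem:block}, we obtain
\[
c(V,\emptyset)\leq\sum_{i=1}^{k}w(K_i\setminus K_{i-1})
+\sum_{i=1}^{k}w(\lambda(B_i)\setminus\{v_i\})+w(F).
\]
By Lemma~\ref{lem:bags}, the first sum equals $w(K_1\cup\dots\cup K_k)$. The
second sum is the weight of the set of inner labels. Again by
Lemma~\ref{lem:bags}, and because no label is in $F$, these two sets and $F$ are
pairwise disjoint subsets of $D$.
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg:main} simply evaluates Definition~\ref{def:rec}.

\begin{algorithm}[ht]
\caption{\textsc{Weighted Dominating Set} on Tolerance Graphs}\label{alg:main}
\begin{algorithmic}[1]
\STATE Add the dummy vertex and sort the vertices by their left endpoints
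\STATE Compute $f(R,K)$ for all ranges $R$ and bags $K$
\FOR{every range $R$, in order of increasing size}
  \STATE Compute $d(R,K)$ for all bags $K$ by Eq.~\eqref{eq:d}
  \STATE Compute $c(R,K)$ for all bags $K$ by Eq.~\eqref{eq:c}
\ENDFOR
\RETURN the set $Z$ of Lemma~\ref{lem:sound} for $(V,\emptyset)$, without the
dummy vertex
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Given a tolerance representation of a graph with $n$ vertices and non-negative
vertex weights, Algorithm~\ref{alg:main} computes a dominating set of minimum
weight in $O(n^6)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sound}, $Z$ is a dominating set of weight at most
$c(V,\emptyset)$. By Lemma~\ref{lem:complete}, it is optimal.

There are $O(n^2)$ ranges and $O(n^3)$ bags. For line~2, fix $K$ and the first
vertex of $R$, and extend $R$ one vertex at a time. Each extension adds at most
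one vertex to $U(R,K)$, so we can update $N[K\cup U(R,K)]$ and test whether it
contains $R$ in $O(n)$ time. Line~4 also takes $O(n)$ time per pair $(R,K)$. For
line~5, first compute for every bag $L$ the value
\[
g(L)=\min_{K'\supseteq L}\bigl(w(K'\setminus L)+d(R,K')\bigr).
\]
Then $c(R,K)=\min_{L\subseteq K}g(L)$. A bag has at most eight subsets, so line~5
takes $O(n^3)$ time per range. The total is $O(n^6)$, and $Z$ is recovered by
following the stored minimizers.
\end{proof}

The theorem of~\cite{GM16} is stated for a different input format, and it
mentions a normal form of the output. The two remarks below show that
Theorem~\ref{thm:main} covers both.

\begin{remark}\label{rem:shadow}
A \emph{horizontal shadow representation} consists of points and horizontal
segments in the plane. The shadow of a point $(p,q)$ is
$\{(x,y):x\leq p,\ y-x\leq q-p\}$, and the shadow of a segment is the union of the
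shadows of its points. Two objects are adjacent when one of them is a segment
whose shadow meets the other. To convert this in linear time, choose $\Delta$
larger than all ordinates and put $J(x,y)=[x,x+\Delta-y]$. Then $(x,y)$ is in the
shadow of $(p,q)$ if and only if $J(x,y)\supseteq J(p,q)$. Give a point $(x,y)$
the interval $J(x,y)$ and any tolerance exceeding its length. Give a segment
$[x_1,x_2]\times\{y\}$ the interval $[x_1,x_2+\Delta-y]$ and the tolerance
$\Delta-y$. The shadow of a segment $u$ contains a point $v$ exactly when $u$
covers $v$. It meets a segment $v$ exactly when $t_u\leq t_v$ and $u$ covers $v$.
So this is a tolerance representation of the same graph.
\end{remark}

\begin{remark}
In~\cite{GM16} the graph is connected and the representation is \emph{canonical}.
The latter implies that the interval of every unbounded vertex $p$ lies in the
interval of some bounded vertex $h_p$~\cite{Mertzios14}. A dominating set $D$ is
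\emph{normalized} in the sense of~\cite{GM16} if, for every unbounded $p\in D$,
(i)~$p$ has no neighbor in $D$, (ii)~$I_p$ lies in the interval of no other vertex
of $D$, and (iii)~$I_p$ contains the interval of no other unbounded vertex. Give
weight $n+1$ to bounded and $n+2$ to unbounded vertices. Then our algorithm
returns a minimum dominating set with the fewest unbounded vertices. Note that
$I_p\subseteq I_h$ implies that every neighbor of $p$ covers $h$. If (i) failed, we
could therefore replace $p$ by $h_p$. If (ii) failed, we could replace $p$ by any
of its neighbors, all of which are bounded. If $I_q\subseteq I_p$ for an unbounded
$q\neq p$, then $q\notin D$ by (ii), and a neighbor of $q$ in $D$ violates (i) for
$p$. So the output is normalized.
\end{remark}

\section{Concluding Remarks}\label{sec:end}

We have shown that one recursion over ranges of the left-endpoint order solves
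weighted domination on tolerance graphs. The representation enters the algorithm
only through this order, the adjacency relation, and the set of unbounded
vertices. The analysis also indicates where the two graph classes part.
Lemma~\ref{lem:labels}(b) holds because all functions $e_v$, viewed as functions of
$l_x$, rise with the same slope. Multitolerance graphs allow different slopes, and
the chords of the parabola in Section~\ref{sec:hard} exploit exactly this freedom.

We have not tried to optimize the exponent. The proof uses bags of size three only
on suffixes of $V$, on blocks, and on a few ranges derived from them, so a faster
implementation may exist. It would also be interesting to know whether a similar
recursion solves connected domination on tolerance graphs, a problem raised
in~\cite{GM16}.

\begin{thebibliography}{99}

\bibitem{AK00}
P.~Alimonti and V.~Kann.
Some APX-completeness results for cubic graphs.
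\emph{Theoretical Computer Science}, 237(1--2):123--134, 2000.

\bibitem{BV10}
R.~Belmonte and M.~Vatshelle.
On graph classes with logarithmic boolean-width.
arXiv:1009.0216, 2010.

\bibitem{CG14}
T.~M. Chan and E.~Grant.
Exact algorithms and APX-hardness results for geometric packing and covering
problems.
\emph{Computational Geometry}, 47(2):112--124, 2014.

\bibitem{GM16}
A.~C. Giannopoulou and G.~B. Mertzios.
New geometric representations and domination problems on tolerance and
multitolerance graphs.
\emph{SIAM Journal on Discrete Mathematics}, 30(3):1685--1725, 2016.
arXiv:1412.1543.

\bibitem{GT04}
M.~C. Golumbic and A.~N. Trenk.
\emph{Tolerance Graphs}.
Cambridge University Press, 2004.

\bibitem{HarPeled09}
S.~Har-Peled.
Being fat and friendly is not enough.
arXiv:0908.2369, 2009.

\bibitem{KS93}
D.~Kratsch and L.~Stewart.
Domination on cocomparability graphs.
\emph{SIAM Journal on Discrete Mathematics}, 6(3):400--417, 1993.

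\bibitem{Mertzios14}
G.~B. Mertzios.
An intersection model for multitolerance graphs: Efficient algorithms and
hierarchy.
\emph{Algorithmica}, 69(3):540--581, 2014.

\bibitem{MSZ11}
G.~B. Mertzios, I.~Sau, and S.~Zaks.
The recognition of tolerance and bounded tolerance graphs.
\emph{SIAM Journal on Computing}, 40(5):1234--1257, 2011.

\bibitem{Parra98}
A.~Parra.
Triangulating multitolerance graphs.
\emph{Discrete Applied Mathematics}, 84(1--3):183--197, 1998.

\bibitem{Poljak74}
S.~Poljak.
A note on stable sets and colorings of graphs.
\emph{Commentationes Mathematicae Universitatis Carolinae}, 15(2):307--309, 1974.

\bibitem{Spinrad03}
J.~P. Spinrad.
\emph{Efficient Graph Representations}.
Fields Institute Monographs 19, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
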